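\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[square,authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}

\title{On the complete integrability of the Sobolev deformations\\ of integrable hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arnaudon deformed the hierarchies of AKNS type by using the $H^1$ norm in a reduced Lagrangian.
The deformed flows satisfy a projected zero curvature relation, and its link with complete integrability was left open.
We classify the integrable ones for every simple Lie algebra, every flow of order $k\geq2$ and every Sobolev norm of positive integer order.
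A deformed flow has infinitely many quasi-local symmetries, or conserved quantities, if and only if the algebra is $\mathfrak{sl}(2)$, the flow is the third one and the norm is $H^1$.
In particular the CH-NLS equation is not integrable: it has exactly three quasi-local symmetries and three quasi-local conserved quantities.
\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation of \cite{CH} and its modified version reduce to the KdV and mKdV equations when the length scale $\alpha$ of the Helmholtz operator $1-\alpha^2\partial_x^2$ tends to zero.
\cite{A1} turned this observation into a general construction.
He wrote the flows of a hierarchy in the sense of \cite{AKNS} as Euler-Poincar\'e equations on a loop algebra and replaced the $L^2$ norm by the $H^1$ norm.
Each deformed flow satisfies a zero curvature relation (ZCR) from which two terms have been removed, a property that he called weak integrability.
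The third AKNS flow becomes the integrable system of \cite{XQ}, which contains the CH and modified CH equations.
The second flow becomes the CH-NLS equation
\begin{align}
im_t+u_{xx}+2\sigma m(|u|^2-\alpha^2|u_x|^2)=0,\qquad m=u-\alpha^2u_{xx},\qquad\sigma=\pm1.
\label{CHNLS}
\end{align}

Which weakly integrable equations are completely integrable was left as an open question.
For \eqref{CHNLS}, \cite{A2} found two conserved quantities and numerically observed nearly elastic collisions.
He also reported an observation of Hone and Wang that the natural pair of Hamiltonian operators is not compatible, which rules out one proof of integrability but does not decide the question.
Solitary waves of \eqref{CHNLS} were further studied by \cite{My}, and \cite{DWH} applied the deformation to vector equations.
Integrable peakon equations of NLS type were found by \cite{XQZ} and \cite{AM}, and families of two-component CH type systems were classified by \cite{HNW}.
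To our knowledge, no flow of the deformed hierarchies has been proved to be non-integrable.

We answer the question for all flows of order at least two, and we allow Sobolev norms of any positive integer order.
Integrability is understood as in the perturbative symmetry approach of \cite{MN}, through the existence of infinitely many symmetries or conserved quantities that are quasi-local power series in the fields.
The outcome, stated in theorems \ref{main} and \ref{exact}, is collected in table \ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{ccccc}
\hline
$\g$ & Flow $k$ & Norm & Symmetries & Conserved quantities\\ \hline
$\mathfrak{sl}(2)$ & $2$ (CH-NLS) & $H^1$ & exactly $3$ & exactly $3$\\
$\mathfrak{sl}(2)$ & $3$ & $H^1$ & infinitely many & infinitely many\\
$\mathfrak{sl}(2)$ & $\geq4$ & $H^1$ & exactly $3$ & finitely many\\
$\mathfrak{sl}(2)$ & $\geq2$ & $H^s$, $s\geq2$ & finitely many & finitely many\\
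rank $\geq2$ & $\geq2$ & $H^s$, $s\geq1$ & finitely many & finitely many\\ \hline
\end{tabular}
\caption{Number of linearly independent quasi-local symmetries and conserved quantities of the deformed flows. The integrability in the second row is due to \cite{XQ}.}
\label{tab}
\end{table}

We use the symbolic calculus described by \cite{MN} and the principle of \cite{ZS} that a non-zero scattering amplitude on a resonant manifold obstructs integrability.
The resulting functional equations belong to web geometry; see \cite{PP}, and \cite{DU} for their use in tests of integrability.
Such tests are usually computed for one equation at a time.
The new step here is to follow a resonant manifold to the place where one incoming wave and the outgoing wave reach opposite zeros of the symbol of the Sobolev operator.
There the amplitude reduces to a residue which can be computed for all flows and all root systems.

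\paragraph{Structure of this work}
Section \ref{theory} defines the flows, states the theorems and develops the obstruction.
Section \ref{appl} evaluates it for the AKNS hierarchy and for algebras of higher rank, and then treats the CH-NLS equation and the integrable case.

\section{Deformed flows and their resonances}\label{theory}

\subsection{The deformed flows}

Let $\g$ be a complex simple Lie algebra and $A\neq0$ an element of a Cartan subalgebra.
We write $\g^\|$ and $\g^\perp$ for the kernel and the image of $\mathrm{ad}_A$, and $J$ for the restriction of $\mathrm{ad}_A$ to $\g^\perp$.
A root $\beta$ is called \emph{active} if $\beta(A)\neq0$.
The root vectors $e_\beta$ of the active roots form a basis of $\g^\perp$.
For regular $A$, the space $\g^\|$ is the Cartan subalgebra. Singular $A$ give vector and matrix equations.

Let $\Lambda$ be a non-constant even polynomial with $\Lambda(0)=1$, and write $\partial=\partial_x$.
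The operator $\Lambda(\partial)$ of an $H^s$ norm has order $2s$.
The velocity $U$ and the momentum $q=\Lambda(\partial)U$ take values in $\g^\perp$.
For $k\geq2$ put
\begin{align*}
L=\lambda A+q,\qquad M=\lambda^kA+\sum_{j=1}^k\lambda^{k-j}V_j,\qquad V_1=U.
\end{align*}
The weak ZCR of \cite{A1} requires $L_t-M_x+[L,M]$ to vanish, except for the coefficient of $\lambda^k$ and the $\|$ part of the coefficient of $\lambda^{k-1}$. That is,
\begin{gather*}
JV_{j+1}^\perp=\partial V_j^\perp-[q,V_j]^\perp\quad(1\leq j<k),\qquad
\partial V_j^\|=[q,V_j^\perp]^\|\quad(2\leq j\leq k),\\
q_t=\partial V_k^\perp-[q,V_k]^\perp.
\end{gather*}
With zero integration constants, we obtain the \emph{deformed flow}
\begin{align}
q_t=F(q):=\mathcal P(q)U,\qquad \mathcal P=\big((\partial-E-N)J^{-1}\big)^{k-1}(\partial-E),
\label{flow}
\end{align}
where $EX=[q,X]^\perp$ and $NX=[q,\partial^{-1}[q,X]^\|]$.
Its linear part $F_1$ acts on the component $e_\beta$ as $\omega_\beta(\partial)$, where
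\begin{align*}
\omega_\beta=\beta(A)^{1-k}\omega,\qquad\omega(\xi)=\xi^k/\Lambda(\xi).
\end{align*}

For $\g=\mathfrak{sl}(2)$, which is also the complexification of $\mathfrak{so}(3)$, we take $A=\mathrm{diag}(\frac12,-\frac12)$.
We list the upper and lower off-diagonal entries as $q=(m,n)$ and $U=(u,v)$.
Then $J=\mathrm{diag}(1,-1)$ and $E=0$.
With $\langle X,Y\rangle=X^1Y^2+X^2Y^1$, the flow is
\begin{align}
q_t=R^{k-1}U_x,\qquad R=D+W,\qquad D=J\partial,\qquad W=-2Jq\,\partial^{-1}\langle q,\cdot\,\rangle,
\label{sl2}
\end{align}
where $R$ is the AKNS recursion operator.
For the Helmholtz operator we will use
\begin{align}
\theta=uv-\alpha^2u_xv_x,\quad w=u_xv-uv_x,\qquad
\langle q,U_x\rangle=\theta_x,\quad\langle q,JU_{xx}\rangle=w_x.
\label{thetaw}
\end{align}
The second flow is then $q_t=JU_{xx}-2\theta Jq$.
Multiplying its right hand side by $i$ and setting $v=-\sigma\overline u$ gives \eqref{CHNLS}.
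Conversely, it is recovered from \eqref{CHNLS} by treating $u$ and $\overline u$ as independent.

\subsection{Symmetries and conserved quantities}

Consider a formal series $G=G_1+G_2+\dots$ with values in $\g^\perp$, whose term $G_j$ is homogeneous of degree $j$ in $q$ and commutes with translations.
The \emph{symbol} of $G_j$ is the coefficient of $\epsilon_1\cdots\epsilon_je^{(\xi_1+\dots+\xi_j)x}$ in $G_j(\sum_i\epsilon_iX_ie^{\xi_ix})$.
It is multilinear in the $X_i\in\g^\perp$ and symmetric in the pairs $(\xi_i,X_i)$, which we call \emph{legs}.
We identify a series with its symbols, which will always be rational in the $\xi_i\in\mathbb C$.
An operator $f(\partial)$ multiplies a symbol by $f(\xi_1+\dots+\xi_j)$, and the symbol of a composition is a sum over the partitions of the legs.
A functional $H=H_2+H_3+\dots$, which by convention starts in degree two, is described in the same way by scalar symbols on the hyperplanes $\xi_1+\dots+\xi_j=0$.

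\begin{definition}
A series or functional is quasi-local if the denominators of its symbols are products of polynomials of degree one.
A symmetry is a quasi-local $G$ with $\br{F,G}:=G'F-F'G=0$, where the prime is the Fr\'echet derivative.
A conserved quantity is a quasi-local $H$ with $H'F=0$.
\end{definition}

This class contains all expressions built from $q$ or $U$ with products, derivatives and any nesting of the operators $(\partial-c)^{-1}$, $c\in\mathbb C$, including $\partial^{-1}$ and $\Lambda^{-1}$.
No bound on the order and no convergence are required.
We can now state the results.

\begin{theorem}\label{main}
For the deformed flow \eqref{flow}, the following statements are equivalent:
\begin{enumerate}
\item[(1)] the space of symmetries is infinite dimensional;
\item[(2)] the space of conserved quantities is infinite dimensional;
\item[(3)] $\g\cong\mathfrak{sl}(2)$, $k=3$ and $\Lambda$ has degree two.
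\end{enumerate}
\end{theorem}

\begin{theorem}\label{exact}
Let $\g=\mathfrak{sl}(2)$.
\begin{enumerate}
\item[(1)] If $\Lambda$ is not of the form $1-c\,\xi^{k-1}$, the symmetries are spanned by $Jq$, $q_x$ and $F$. This covers the $H^1$ deformation of every flow with $k\neq3$.
\item[(2)] For $k=2$ and $\Lambda=1-\alpha^2\xi^2$, the conserved quantities are spanned by
\begin{align*}
\int mn\,dx,\qquad\int nu_x\,dx,\qquad\int n\Gamma\,dx,
\end{align*}
where $\Gamma=\partial^{-1}m+\dots$ is the formal solution of $\Gamma_x=m-n\Gamma^2$.
Those whose density is a differential polynomial in $u,v$ are spanned by the first two.
\end{enumerate}
\end{theorem}

\subsection{The normal form}

From now on every leg has the form $(\xi_i,e_{\beta_i})$ with $\beta_i$ active.
For a set $I$ of legs we write $\xi_I=\sum_{i\in I}\xi_i$ and $\beta_I=\sum_{i\in I}\beta_i$.
A series has \emph{weight} $\gamma$ if its symbol on $I$ lies in the root space of $\beta_I+\gamma$. We then identify the symbol with the coefficient of $e_{\beta_I+\gamma}$.
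A functional has weight $\gamma$ if its symbols vanish unless $\beta_I=\gamma$.
Since $F$ has weight zero, each weight component of a symmetry or conserved quantity is again one.

\begin{lemma}\label{normal}
There is a series $\Phi(b)=b+\Phi_2(b)+\dots$ of weight zero with $F(\Phi(b))=\Phi'(b)F_1b$.
Every symmetry $G$ and conserved quantity $H$ satisfy
\begin{align}
G(\Phi(b))=\Phi'(b)G_1b,\qquad H(\Phi(b))=H_2(b).
\label{conj}
\end{align}
In particular, they are determined by $G_1$ and $H_2$.
\end{lemma}

\begin{proof}
On a set $I$ of at least two legs with $\beta_I$ active, the equation for $\Phi$ reads
\begin{align}
\Delta_I\Phi_I=T_I,\qquad
\Delta_I=\sum_{i\in I}\omega_{\beta_i}(\xi_i)-\omega_{\beta_I}(\xi_I),\qquad
T_I=\sum F(\Phi_{I_1},\dots,\Phi_{I_l}).
\label{homol}
\end{align}
The last sum is over the partitions of $I$ into $l\geq2$ blocks, and the block $I_s$ enters $F$ with frequency $\xi_{I_s}$.
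A mixed second derivative of $\Delta_I$ equals $-\omega_{\beta_I}''(\xi_I)$, so $\Delta_I\not\equiv0$ and \eqref{homol} determines $\Phi_I$ recursively.
If $\beta_I$ is not an active root, $\Phi_I=0$.

The pull-back $\Phi'(b)^{-1}G(\Phi(b))$ commutes with $F_1$.
Each component of its symbols of degree $j\geq2$ is therefore annihilated by a function $\sum_i\omega_{\beta_i}(\xi_i)-\omega_\beta(\xi_I)$, which is non-zero for the same reason.
Only the linear part $G_1$ remains.
Likewise $H\circ\Phi$ is conserved by $F_1$, and $\sum_i\omega_{\beta_i}(\xi_i)\not\equiv0$ on $\xi_I=0$ if there are at least three legs.
\end{proof}

We call $T_I$ the \emph{amplitude}. The series $\Phi$ need not be quasi-local.
However, by \eqref{homol}, each irreducible factor of the denominator of $T_I$ has degree one or depends on fewer than $|I|$ of the variables.

\subsection{A resonant hypersurface}

Fix a zero $p$ of $\Lambda$. Then $p\neq0$ and $-p$ is also a zero.
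Take an active root $\delta$ and $j\geq3$ legs such that
\begin{align}
\beta_1=\delta,\qquad\beta_2+\dots+\beta_j=0.
\label{legs}
\end{align}
Put $\beta_0=\delta$ and $\xi_0=\xi_1+\dots+\xi_j$, and let $\Delta$ and $T$ refer to the set of all $j$ legs.
Consider the affine subspace
\begin{align*}
\Pi=\{\xi_1=p,\ \xi_0=-p\}\subset\mathbb C^j.
\end{align*}
The polynomial $\Delta\prod_{i=0}^j\Lambda(\xi_i)$ vanishes on $\Pi$, because each of its terms contains $\Lambda(\xi_0)$ or $\Lambda(\xi_1)$.
Let $\cS$ be an irreducible component of its zero set which contains $\Pi$.
On a hyperplane where some $\Lambda(\xi_i)$ vanishes, exactly one term of the polynomial survives.
So $\cS$ is not such a hyperplane, and $\Delta=0$ at generic points of $\cS$.
We set $\tau_i=\omega_{\beta_i}'(\xi_i)$ for $0\leq i\leq j$.

\begin{lemma}\label{surface}
The hypersurface $\cS$ has the following properties.
\begin{enumerate}
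\item[(1)] When a point of $\cS$ tends to a generic point of $\Pi$, the functions $\tau_0,\tau_1$ tend to infinity and $\tau_2,\dots,\tau_j$ have finite distinct limits.
\item[(2)] At a generic point, $y_0d\xi_0=\sum_{i\geq1}y_id\xi_i$ holds on the tangent space of $\cS$ if and only if there are $B,C$ with $y_i=B+C\tau_i$ for $0\leq i\leq j$.
\item[(3)] Any $j-1$ of the forms $d\xi_0,\dots,d\xi_j$ are generically independent on $\cS$, and $\cS$ is not a hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), only the distinctness needs proof.
For $j\geq4$, any two of $\xi_2,\dots,\xi_j$ are independent on $\Pi$, and $\omega'$ is not constant.
For $j=3$ the limits are non-zero multiples of $\omega'(\xi_2)$ and $\omega'(-2p-\xi_2)$.
Their sets of poles are finite, non-empty and differ by a translation by $2p$, so the functions differ.

By (1), $d\Delta=\sum_{i\geq1}(\tau_i-\tau_0)d\xi_i$ is generically non-zero on $\cS$.
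The relation in (2) thus says that $\sum_{i\geq1}(y_i-y_0)d\xi_i=C\,d\Delta$ for some $C$, which proves (2).

If $\tau_0\equiv\tau_1$ on $\cS$, then $\omega''(\xi_0)d\xi_0=\omega''(\xi_1)d\xi_1$ is a relation with $y_2=y_3=0$.
This forces $B=C=0$ and $\omega''(\xi_0)\equiv0$ on $\cS$, although $\omega''$ has a pole at $-p$.
Hence all the $\tau_i$ are generically distinct.
A non-zero relation therefore has at most one zero coefficient, which gives the independence in (3).
Finally, for a relation with constant $y_i$,
\begin{align*}
C=\frac{y_2-y_3}{\tau_2-\tau_3}=\frac{y_0-y_2}{\tau_0-\tau_2}.
\end{align*}
The last quotient tends to zero at $\Pi$, so $y_2=y_3$ and $C=0$.
All the $y_i$ are then equal, and the relation holds on all of $\mathbb C^j$.
Thus $\cS$ is not a hyperplane.
\end{proof}

By (3), a non-zero polynomial which has degree one, or depends on only $j-1$ of $\xi_0,\dots,\xi_j$, does not vanish identically on $\cS$.
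Consequently, quasi-local symbols, the $\Phi_I$ with at most $j-1$ legs, and the amplitudes with $j$ legs are all finite at generic points of $\cS$.

\subsection{The obstruction}

\begin{definition}
An active root $\delta$ is obstructed if $p$, the legs \eqref{legs} and $\cS$ can be chosen such that $T\not\equiv0$ on $\cS$.
\end{definition}

\begin{proposition}\label{finite}
If every active root is obstructed, the spaces of symmetries and of conserved quantities are finite dimensional.
\end{proposition}

\begin{proof}
Let $G$ be a symmetry of weight $\gamma$.
Its linear part maps the component $e_\beta$ to the component $e_{\beta+\gamma}$ through an operator $h_\beta(\partial)$.
Since $G_1$ commutes with $F_1$, we have $h_\beta=0$ unless $\beta+\gamma$ is active and $\omega_{\beta+\gamma}=\omega_\beta$.
Let $\delta$ satisfy these two conditions, and evaluate the first identity \eqref{conj} on legs that obstruct $\delta$:
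\begin{align*}
h_\delta(\xi_0)\frac T\Delta+\sum G(\Phi_{I_1},\dots,\Phi_{I_l})=\sum_{i=1}^jh_{\beta_i}(\xi_i)\frac{T^{(i)}}\Delta.
\end{align*}
Here $l\geq2$, and $T^{(i)}$ is the amplitude with $\beta_i$ replaced by $\beta_i+\gamma$.
We omit the indices $i$ for which $\beta_i$ fails the two conditions. For the others, the replacement does not change $\Delta$.
The sum over partitions is generically finite on $\cS$.
Multiplying by $\Delta$ and restricting, we obtain
\begin{align}
T\,h_\delta(\xi_0)=\sum_{i=1}^jT^{(i)}h_{\beta_i}(\xi_i)\quad\text{on }\cS.
\label{relG}
\end{align}

For a conserved quantity of weight $\gamma$, let $h_\beta(\xi)$ be the symbol of $H_2$ on the legs $(\xi,e_\beta)$ and $(-\xi,e_{\gamma-\beta})$.
It vanishes unless $\gamma-\beta$ is active and $\omega_\beta(\xi)+\omega_{\gamma-\beta}(-\xi)=0$.
If $\delta$ satisfies these conditions, we add the leg $(-\xi_0,e_{\gamma-\delta})$ and use that the symbol of degree $j+1$ of $H\circ\Phi$ is zero.
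Only the partitions with a block of $j$ legs can have a pole on $\cS$, and for these the denominator in \eqref{homol} is again $\Delta$.
If $\widetilde T^{(i)}$ is the amplitude on all legs but the $i$th, we get
\begin{align}
T\,h_\delta(\xi_0)+\sum_{i=1}^j\widetilde T^{(i)}h_{\beta_i}(\xi_i)=0\quad\text{on }\cS.
\label{relH}
\end{align}

Both relations have the form $\sum_it_if_i(\xi_i)=0$, with $f_0=h_\delta$ and with rational coefficients $t_i$ on $\cS$ that do not depend on $G$ or $H$.
We discard the terms with $t_i\equiv0$; the term $i=0$ remains.
We claim that the rational solutions $(f_i)$ form a space of dimension at most $j(j+1)$.
Given more independent solutions than this, choose a smooth point $z\in\cS$ where they are all finite, the $t_i$ are finite and non-zero, and the $d\xi_i$ are pairwise independent.
In some non-zero combination of the solutions, every $f_i$ vanishes to order at least $j$ at $\xi_i(z)$.
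If $d\geq j$ is the smallest of these orders, the leading Taylor term of the relation is
\begin{align*}
\sum_it_i(z)f_i^{(d)}(\xi_i(z))\,(d\xi_i)^d=0.
\end{align*}
But the $d$th powers of at most $d+1$ pairwise independent linear forms are linearly independent, as one sees by restricting to a generic plane and using a Vandermonde determinant.
This contradiction proves the claim.

Each $h_\delta$ thus lies in a fixed finite dimensional space.
Only finitely many weights occur in $G_1$ and $H_2$, and lemma \ref{normal} concludes the proof.
\end{proof}

The amplitude involves all the lower terms of $\Phi$. The next result avoids computing them.
For legs \eqref{legs}, let $\rho$ be the restriction to $\Pi$ of the symbol of $\mathcal P(q)U$ in which the first leg is inserted in $U$ and the others in $q$.
Its denominators are sums $\xi_I$.
On $\Pi$ such a sum is constant only for $I=\{1\}$, $\{2,\dots,j\}$ and $\{1,\dots,j\}$, with the non-zero values $p$, $-2p$ and $-p$.
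So $\rho$ is well defined.

\begin{proposition}\label{residue}
If $\rho\not\equiv0$ for some legs \eqref{legs}, then $\delta$ is obstructed.
\end{proposition}

\begin{proof}
Choose such legs with $j$ minimal.
In this proof, regular means regular at generic points of $\Pi$.
We first show that $\Phi_I$ is regular for every proper subset $I$ with $|I|\geq2$.
If $I=\{2,\dots,j\}$, then $\Phi_I=0$ because $\beta_I=0$.
For any other $I$ not containing $1$, the variables of $\Phi_I$ are independent on $\Pi$, so $\Phi_I$ is regular.
If $1\in I$, we use induction on $|I|$.
In \eqref{homol}, the symbols of $F$ contribute denominators $\xi_{I'}$ and $\Lambda(\xi_{I'})$ with $I'\subset I$.
Only $\Lambda(\xi_1)$ vanishes on $\Pi$, and it occurs at most once in each term.
So $\Lambda(\xi_1)T_I$ is regular.
The function $\Lambda(\xi_1)\Delta_I$ is regular too and equals $\delta(A)^{1-k}p^k\neq0$ on $\Pi$.
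Hence $\Phi_I$ is regular.

The same inspection, together with $\Phi_{\{2,\dots,j\}}=0$, shows that $\Lambda(\xi_1)T$ is regular.
Its value on $\Pi$ comes from the terms in which $\{1\}$ is a block and is inserted in $U$.
Such a term with $l<j$ blocks contains as a factor a function $\rho$ with $l$ legs, and vanishes by minimality.
Therefore $\Lambda(\xi_1)T=\rho$ on $\Pi$.
Since $\Pi\subset\cS$, the amplitude cannot vanish identically on $\cS$.
\end{proof}

\section{Application to the deformed hierarchies}\label{appl}

\subsection{Deformed AKNS hierarchy}\label{akns}

Let $\g=\mathfrak{sl}(2)$ and put $r=k-1$ and $a(\xi)=\xi/\Lambda(\xi)$.
Let $\delta$ be the root of the component $m$, so that $\omega_\delta=\omega$ and $\omega_{-\delta}=(-1)^r\omega$.
The exchange of $m$ and $n$ changes $R$ into $-R$, so it is enough to treat this root.

\paragraph{Four waves}
We take $(\beta_1,\beta_2,\beta_3)=(\delta,\delta,-\delta)$ and write
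\begin{align*}
\cC f=f(\xi_1)+f(\xi_2)-f(-\xi_3)-f(\xi_0),
\end{align*}
so that $\Delta=\cC\omega$.
As $F$ has no quadratic part, $T$ is the symbol of $\sum_{l+s=r-1}D^lWD^sU_x$. Summing the geometric series gives
\begin{align*}
T=\frac{-2}{\xi_1+\xi_3}\left(\frac{\xi_0^r-\xi_1^r}{\xi_0-\xi_1}\,a(\xi_1)+\frac{\xi_0^r-(-\xi_3)^r}{\xi_0+\xi_3}\,a(\xi_3)\right)+(1\leftrightarrow2).
\end{align*}
Now $\xi_0-\xi_1=\xi_2+\xi_3$ and $\xi_0+\xi_3=(\xi_1+\xi_3)+(\xi_2+\xi_3)$. Since $a$ is odd and $\omega=\xi^ra$, this simplifies to
\begin{align}
T=-2\,\frac{\xi_0^r\,\cC a-\cC\omega}{(\xi_1+\xi_3)(\xi_2+\xi_3)}.
\label{T3}
\end{align}
By the parity of $\omega$, the hypersurface $-\cS$ is an admissible choice for the zero $-p$.

\begin{lemma}\label{collision}
If rational functions $f,g$ satisfy $f(\xi_1)+f(\xi_2)+g(\xi_3)=f(\xi_0)$ on $\cS$ and on $-\cS$, then there are constants $c_0,c_1,c_2$ with
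\begin{align*}
f=c_0+c_1\xi+c_2\omega,\qquad g=-c_0+c_1\xi+(-1)^rc_2\omega.
\end{align*}
\end{lemma}

\begin{proof}
By lemma \ref{surface}, we have $f'(\xi_i)=B+C\tau_i$ for $i=0,1,2$ and $g'(\xi_3)=B+C\tau_3$ on $\cS$.
The equations with $i=2,3$ show that $B$ and $C$ have finite limits at generic points of $\Pi$.
Dividing those with $i=1,0$ by $\tau_i$, we see that the limit of $C$ equals the value of $f'/\omega'$ both at $p$ and at $-p$.
It is thus a constant $c_2$, and the same constant is found on $-\cS$.
Put $\varphi=f'-c_2\omega'$ and $\psi=g'-(-1)^rc_2\omega'$.
In the limit, the equations with $i=2,3$ give $\varphi(\xi)=\psi(-2p-\xi)$ from $\cS$ and $\varphi(\xi)=\psi(2p-\xi)$ from $-\cS$.
So the rational function $\psi$ is periodic, and $\varphi=\psi$ is a constant $c_1$.
Integrating and substituting back gives the result.
\end{proof}

Suppose that $T\equiv0$ on $\cS$.
By \eqref{T3}, $\cC a=0$ on $\cS$, and also on $-\cS$ because $a$ is odd.
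The lemma with $f=g=a$ gives $\xi=(c_0+c_1\xi)\Lambda+c_2\xi^k$.
The two lowest orders in $\xi$ force $c_0=0$ and $c_1=1$, so $\Lambda=1-c_2\xi^{k-1}$.
For every other $\Lambda$, the amplitude \eqref{T3} is therefore non-zero on $\cS$ and on $-\cS$, and $\delta$ is obstructed.

\paragraph{Six waves}
If $\Lambda=1-c\,\xi^{k-1}$, then $k$ is odd. We assume $k\geq5$ and use proposition \ref{residue}.
The part of $\mathcal P$ of degree four in $q$ is
\begin{align*}
\sum_{l+s+t=k-3}D^lWD^sWD^t\partial.
\end{align*}
We apply it to $U=(e^{px},0)$ with $m=e^{\xi x}$, $n=e^{\eta x}$ and $\xi+\eta=-p$.
Up to a non-zero constant, its first component is the value of $\rho$ on two equal $m$ legs and two equal $n$ legs.
First,
\begin{align*}
WD^t\partial U=\frac{-2p^{t+1}}{p+\eta}\big(1,\,-e^{(p+2\eta)x}\big).
\end{align*}
The operator $D^s$ multiplies the two components by $0^s$ and $(-p-2\eta)^s$, where $0^0=1$.
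After the second $W$ and $D^l$, the first component of the sum is
\begin{align*}
\frac{4p\,\big(\chi(0)-\chi(-p-2\eta)\big)}{\eta\,(p+\eta)}\,e^{-px},\qquad
\chi(z)=\sum_{l+s+t=k-3}(-p)^lz^sp^t.
\end{align*}
The polynomial $\chi$ is monic of degree $k-3>0$.
Hence $\rho\not\equiv0$ and $\delta$ is obstructed.

\subsection{Lie algebras of higher rank}

Let $\g$ be arbitrary and $\delta$ an active root.
The flow preserves the span of $e_\delta$ and $e_{-\delta}$.
After normalising these vectors, it restricts there to \eqref{sl2} multiplied by $\delta(A)^{1-k}$.
By section \ref{akns}, $\delta$ is obstructed unless $k=3$ and $\Lambda$ has degree two.
It remains to treat $k=3$ in rank at least two, where
\begin{align*}
\mathcal P=(\partial-E-N)J^{-1}(\partial-E-N)J^{-1}(\partial-E).
\end{align*}

Choose a root $\beta\neq-\delta$ with $(\beta,\delta)<0$, such that $\beta$ or $\delta$ is long. If there is only one root length, all roots count as long.
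For long $\delta$ this is possible because the root system is irreducible of rank at least two.
For short $\delta$ it is possible because the long roots span.
Then $\delta+\beta$ is a root, while $\delta-\beta$ is too long to be one.
We will use that $[e_\mu,e_\nu]\neq0$ whenever $\mu$, $\nu$ and $\mu+\nu$ are roots.
Put $\lambda_0=\delta(A)$ and $s_i=p+\xi_i$.

\paragraph{First case: $\beta$ and $\delta+\beta$ are active}
Take $j=3$ and $(\beta_2,\beta_3)=(\beta,-\beta)$, and put $\lambda_1=(\delta+\beta)(A)$.
Since $[e_{\pm\beta},e_\delta]^\|=0$, the terms with $N$ do not contribute.
Since $[e_{-\beta},e_\delta]=0$, the vector $e_\beta$ must act first.
The three terms $EJ^{-1}EJ^{-1}\partial$, $EJ^{-1}\partial J^{-1}E$ and $\partial J^{-1}EJ^{-1}E$ give
\begin{align*}
\rho\,e_\delta=\left(\frac p{\lambda_0\lambda_1}+\frac{s_2}{\lambda_1^2}-\frac p{\lambda_0\lambda_1}\right)[e_{-\beta},[e_\beta,e_\delta]]\not\equiv0.
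\end{align*}

\paragraph{Second case: one of $\beta$ and $-\delta-\beta$ is not active}
Call this root $\kappa$.
Then $\delta'=\delta+\kappa$ is a root and $\delta'(A)=\lambda_0$.
As $(\kappa,\delta')-(\kappa,\delta)\neq0$, some $\nu\in\{\delta,\delta'\}$ is not orthogonal to $\kappa$.
Take $j=5$ and $(\beta_2,\dots,\beta_5)=(-\delta',\nu,-\nu,\delta')$, and write $Y_i=e_{\beta_i}$.
On $\Pi$ we have $s_2+\dots+s_5=2p$.

We compute $s_2s_5\rho$ at a generic point of $s_2=s_5=0$.
The terms of degree four with a single $N$ have only one linear denominator, so they contribute nothing.
The remaining term $NJ^{-1}NJ^{-1}\partial$ is the sum, over the orderings $(a,b,c,d)$ of $2,3,4,5$, of
\begin{align*}
-\frac p{\lambda_0s_as_d}\,\Big[Y_d,\big[Y_c,J^{-1}[Y_b,[Y_a,e_\delta]^\|]\big]^\|\Big].
\end{align*}
Only $\{a,d\}=\{2,5\}$ survives.
Moreover $[Y_5,e_\delta]^\|=0$, so $a=2$ and $d=5$.
The vector $K=[e_{-\delta'},e_\delta]$ is a non-zero multiple of $e_{-\kappa}\in\g^\|$.
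The two orderings of $3,4$ add up to
\begin{align*}
\lambda_0^{-1}\big([e_{-\nu},[e_\nu,K]]-[e_\nu,[e_{-\nu},K]]\big)=\lambda_0^{-1}[[e_{-\nu},e_\nu],K].
\end{align*}
This is a non-zero multiple of $K$, because $(\kappa,\nu)\neq0$.
Finally $[e_{\delta'},K]$ is a non-zero multiple of $e_\delta$. Thus $\rho\not\equiv0$.

\medskip
In both cases $\delta$ is obstructed, by proposition \ref{residue}.
Proposition \ref{finite} now shows that each of (1) and (2) implies (3) in theorem \ref{main}.

\subsection{The integrable case}\label{integrable}

Let $\g=\mathfrak{sl}(2)$ and $\Lambda=1-\alpha^2\partial^2$.
The Lax pair and conservation laws of the third flow are due to \cite{XQ}.
The use of $R^2$ together with the Helmholtz operator is due to \cite{AM}, following the duality of \cite{OR}.
We include a short derivation, which proves the remaining implications in our class of series.
Define
\begin{align*}
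K_0=Jq,\qquad K_1=q_x,\qquad K_{l+2}=R^2\Lambda^{-1}K_l.
\end{align*}
Then $K_3$ is the deformed flow with $k=3$, and for $\alpha=0$ the $K_l$ are the AKNS flows.
Put $R_\mu=D+\mu W$ and $Z=DW+WD$.
Since $\langle q,Jq\rangle=0$, we have $W^2=0$ and hence
\begin{align}
R_\mu^2=\partial^2+\mu Z.
\label{square}
\end{align}

\paragraph{Symmetries}
An operator $P$ is hereditary if $\br{PX,PY}=P\br{X,Y}_P$, where
\begin{align*}
\br{X,Y}_P=\br{PX,Y}+\br{X,PY}-P\br{X,Y}.
\end{align*}
We use three standard facts; see \cite{Ma,Fu}.
The operator $R$ is hereditary.
Polynomials in a hereditary operator are hereditary.
If a hereditary operator is invariant under commuting vector fields, all their iterates commute.

The rescaling $n\to\mu n$ shows that $R_\mu$ is hereditary.
By \eqref{square} and continuity, so is every linear combination of $1$, $\partial^2$ and $Z$.
This includes $P=R^2$, $\Lambda$ and $P+\Lambda$, and therefore
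\begin{align*}
\br{PX,\Lambda Y}+\br{\Lambda X,PY}=P\br{X,Y}_\Lambda+\Lambda\br{X,Y}_P.
\end{align*}
For $Q=P\Lambda^{-1}$ it follows that $\br{\Lambda X,\Lambda Y}_Q=\Lambda\br{X,Y}_P$.
Applying $Q$ gives $Q\br{\Lambda X,\Lambda Y}_Q=\br{PX,PY}$, so $Q$ is hereditary.
It is invariant under $K_0$ and $K_1$, so the $K_l$ commute.
They are independent, as the symbol of the linear part of $K_l$ vanishes to order exactly $l$ at $\xi=0$.
Thus (3) implies (1).

\paragraph{Conserved quantities}
For constants $z$, $c$ and $\mu\neq0$, the equation $q_t=(R_\mu-z)Y+cJq$ is equivalent to the full ZCR $L_t-M_x+[L,M]=0$ with
\begin{align}
L=\begin{bmatrix}z/2&m\\ \mu n&-z/2\end{bmatrix},\qquad
M=\begin{bmatrix}\phi&Y^1\\-\mu Y^2&-\phi\end{bmatrix},\qquad
\phi=\frac c2-\mu\,\partial^{-1}\langle q,Y\rangle.
\label{lax}
\end{align}
Let $\Gamma=(\partial-z)^{-1}m+\dots$ be the unique quasi-local solution of $\Gamma_x=z\Gamma+m-\mu n\Gamma^2$.
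By the ZCR, the series $\mathcal E=\Gamma_t-2\phi\Gamma-Y^1-\mu Y^2\Gamma^2$ satisfies $\mathcal E_x=(z-2\mu n\Gamma)\mathcal E$.
Its term of lowest degree is annihilated by $\partial-z$, so $\mathcal E=0$.
Substitution then gives
\begin{align}
(\mu n\Gamma)_t+(\mu Y^2\Gamma+\phi)_x=0.
\label{cons}
\end{align}
If $Y$ and $\phi$ are differential polynomials in $u,v$, the symbols of the flux are regular at zero total frequency, and $\int n\Gamma\,dx$ is conserved.

Now take $\mu=1-\alpha^2z^2\neq0$.
By \eqref{square}, $\mu R^2=R_\mu^2-z^2+z^2\Lambda$.
We apply this to $U_x$ and use $q_x=R_\mu Jq$. The flow $K_3$ takes the required form, with
\begin{align*}
Y=\mu^{-1}\big(JU_{xx}-2\mu\theta Jq+zU_x+z^2Jq\big),\qquad c=\frac{z^3}\mu,\qquad\phi=\frac c2-w-z\theta,
\end{align*}
by \eqref{thetaw}.
We obtain a conserved quantity for each such $z$.
Their quadratic parts $\int n(\partial-z)^{-1}m\,dx$ are linearly independent.
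Thus (3) implies (2), and theorem \ref{main} is proved. \qed

\subsection{The CH-NLS equation and the higher AKNS flows}

\begin{proof}[Proof of theorem \ref{exact}]
We use the three legs of section \ref{akns}, for which $T\not\equiv0$ on $\cS$ and $-\cS$.
The linear part of a symmetry can only have the weights $0$ and $\pm2\delta$.

In weight zero, $G_1=\mathrm{diag}(f(\partial),g(\partial))$ and $T^{(i)}=T$.
So \eqref{relG} is the hypothesis of lemma \ref{collision}, and $G_1$ is the linear part of $c_0Jq+c_1q_x+c_2F$.
By lemma \ref{normal}, $G$ equals this symmetry.

In weight $-2\delta$, we have $G_1q=(0,h(\partial)m)$, and $h=0$ unless $k$ is odd.
For odd $k$, the exchange of $m$ and $n$ preserves $F$ and gives a symmetry with linear part $(h(\partial)n,0)$.
The commutator of the two symmetries has weight zero and linear part $\pm h(\partial)^2J$.
By the previous paragraph, $h$ is constant.
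The function $\cC a$ is symmetric in $\xi_1,\xi_2,\xi_3$, so \eqref{relG} and \eqref{T3} give
\begin{align*}
\frac h{(\xi_1+\xi_3)(\xi_2+\xi_3)}=\frac h{(\xi_1+\xi_2)(\xi_2+\xi_3)}+\frac h{(\xi_1+\xi_2)(\xi_1+\xi_3)}\quad\text{on }\cS.
\end{align*}
This says $h\xi_3=0$, so $h=0$.
The weight $2\delta$ follows by exchanging $m$ and $n$, and (1) is proved.

For (2), $\omega$ is even, so the quadratic part of a conserved quantity is $\int nf(\partial)m\,dx$ for some rational $f$.
In \eqref{relH} we then have $h_\delta(\xi)=f(\xi)$ and $h_{-\delta}(\xi)=f(-\xi)$.
The exchange of $m$ and $n$ now changes the sign of $F$.
With this fact, \eqref{T3} gives on $\pm\cS$
\begin{align*}
\big(T,\widetilde T^{(1)},\widetilde T^{(2)},\widetilde T^{(3)}\big)=\frac{2\,\cC a}{(\xi_1+\xi_3)(\xi_2+\xi_3)}\,(-\xi_0,\xi_1,\xi_2,\xi_3).
\end{align*}
Hence $\cC(\xi f)=0$ on $\pm\cS$.
By lemma \ref{collision}, $f$ is a combination of $1$, $a$ and $1/\xi$.
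These correspond to the quadratic parts of the three listed functionals.

The first two are the mass and momentum found by \cite{A1}.
Their time derivatives are the integrals of $\langle q,F\rangle=w_x$ and $\langle JU_x,F\rangle=(\theta^2-u_xv_x)_x$, so they are conserved.
The third is conserved by \eqref{cons} with $z=c=0$, $\mu=1$, $Y=U_x$ and $\phi=-\theta$.
By lemma \ref{normal}, there are no others.
Finally, for a differential polynomial in $u,v$, the function $f$ has no pole at $0$, which excludes the third functional.
\end{proof}

Theorem \ref{exact} also shows that the parameter $z$ in \eqref{lax} cannot serve as a spectral parameter for the CH-NLS equation.
Suppose that it had a ZCR with this $L$, for some $\mu\neq0$ and $z\notin\{0,\pm1/\alpha\}$, and with $M$ a matrix of differential polynomials in $u,v$.
The argument leading to \eqref{cons} would give a conserved quantity with $f=1/(\xi-z)$, which is impossible.

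It is instructive to compare the second flow with $K_2$.
From $\langle q,JU\rangle=\alpha^2w_x$ we find $K_2=RU_x-2\alpha^2(wq)_x$, whose NLS reduction is
\begin{align*}
im_t+u_{xx}+2\sigma m(|u|^2-\alpha^2|u_x|^2)+2\sigma\alpha^2\big(m(\overline uu_x-u\overline u_x)\big)_x=0.
\end{align*}
This is the NLS type peakon equation of \cite{XQZ,AM} with a linear dispersion, and it commutes with all the $K_l$.
Its last term, which is missing from \eqref{CHNLS}, is generated by $\partial^{-1}[q,U]^\|$.
It thus comes from one of the two terms that the weak ZCR discards.

\section{Conclusion}

We have determined which of the weakly integrable flows \eqref{flow} are completely integrable.
Weak integrability holds by construction for every Lie algebra, flow and Sobolev norm.
Infinitely many quasi-local symmetries or conserved quantities exist only for the third AKNS flow with the $H^1$ norm, which is the one that contains the CH and modified CH equations.
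In all other cases a resonant interaction of four or six waves has a non-zero amplitude.
This settles the question raised for the CH-NLS equation in the negative.

Our statements concern power series at $q=0$ which do not depend explicitly on $x$ or $t$.
They apply to the unreduced flows and to their real forms, such as \eqref{CHNLS}.
They do not cover densities that are singular at $q=0$, or reductions that lower the number of fields.
The latter can be integrable even when the full flow is not, as the root subalgebras of the third flow show, and their classification remains open.

\end{document}
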